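\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\probDisp}{\textsc{Disk Dispersal}\xspace}

\title{A Pigeonhole Proof of the Kernel for Spreading Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \probDisp, we have to remove all overlaps from a family of unit disks by
relocating at most $k$ of them, none farther than $d$. Fomin, Golovach, Inamdar,
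Saurabh, and Zehavi [ESA 2023] proved that one can discard all but
$\Oh((d+1)^2k^3)$ disks in polynomial time without changing the answer. Their
proof rests on an inductive lemma about the structure of minimum solutions. We
give a short proof of the same theorem that needs no such lemma. We mark disks
greedily in $k+1$ rounds. Any solution for the marked disks leaves some round
untouched, and the moves it makes on the disks of the earlier rounds already
solve the whole instance.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that some labels on a map, or some transmitters in a field, stand too
close together, and that we would like to repair the layout by a few short
moves. If we draw a unit disk around each object, then keeping the objects at
distance at least two is the same as keeping the disks disjoint. This leads to
the following problem of Fomin, Golovach, Inamdar, Saurabh, and
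Zehavi~\cite{FGISZ23}.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\probDisp\\[4pt]
\begin{tabular}{@{}lp{0.85\textwidth}@{}}
\emph{Input:} & Open unit disks in the plane, forming a family $\cS$ of size
$n$; an integer budget $k\geq 0$; a real distance bound $d\geq 0$.\\[2pt]
\emph{Task:} & Determine whether the disks can be made pairwise disjoint by
translating at most $k$ of them, each by a vector of length at most $d$.
\end{tabular}
\end{minipage}}
\end{center}

When $k=n$, this is a special case of finding a system of distant
representatives, a notion due to Fiala, Kratochv\'{\i}l, and
Proskurowski~\cite{FKP05}; see~\cite{Cabello07,DJ12} for approximation
algorithms. Demaine, Hajiaghayi, and Marx~\cite{DHM14} studied the parameterized
complexity of movement problems in graphs. More recent work considers the total
length of the moves~\cite{HKHOW25,HHOWW26}, or rescales the disks instead of
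moving them~\cite{FGISZ25,DS26}.

The main theorem of~\cite{FGISZ23} says that the answer to \probDisp is
determined by a subfamily that is easy to find and whose size is polynomial in
$k$ and $d$. That paper derives from it a fixed-parameter algorithm, as well as
a polynomial kernel for rational coordinates with bounded denominators.

\subsection{Our Results}

We give a simpler proof of this theorem, with no loss in the statement.

\begin{restatable}[Fomin et al.~\cite{FGISZ23}]{theorem}{mainkernel}
\label{thm:main}
For every instance $(\cS,k,d)$ of \probDisp, one can find in polynomial time a
subfamily $\cS'\subseteq\cS$ of $\Oh((d+1)^2k^3)$ disks such that $(\cS',k,d)$
is a yes-instance if and only if $(\cS,k,d)$ is.
\end{restatable}

The asymptotic bound is meant for $k\geq1$. For $k=0$ we keep at most two disks,
and no smaller family can be a no-instance.

The difficulty in Theorem~\ref{thm:main} is that moves can cascade: a disk may
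land on a second disk, which then has to land on a third, and so on. The proof
in~\cite{FGISZ23}, which is the only earlier one we know of, controls how far
such a cascade can travel. It first computes an approximate vertex cover of the
intersection graph, or rejects the instance. Its key lemma shows that a
\emph{minimum} solution moves only disks within distance $k(d+2)$ of the cover.
The lemma is proved by an induction that performs one move at a time, and each
step has to supply a new instance, a new cover, and a new minimum solution (see
Remark~\ref{rem:induction}). A separate argument then extends a minimum solution
from a neighborhood of the cover to the whole family.

Our proof does not follow cascades at all. We select $k+1$ disjoint sets of
disks, each of which is either an overlapping pair or a barrier around the
earlier sets. An \emph{arbitrary} solution leaves one of these sets in place.
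This set must be a barrier, and we cancel all moves outside it. This one step
replaces the key lemma, the extension argument, and the separate treatment of
rejected instances. It involves no induction, no minimality, and no intermediate
instances.

The plan of keeping the disks near a few overlapping ones and counting them by
area is taken from~\cite{FGISZ23}. Picking disjoint overlapping pairs is the
greedy matching behind the classical $2$-approximation for \textsc{Vertex
Cover}. Finding an untouched layer by the pigeonhole principle is the idea of
the shifting technique of Baker~\cite{Baker94} and of Hochbaum and
Maass~\cite{HM85}; see~\cite[Chapter~7]{CyganBook} for its parameterized form.
What we add is the observation that one application of this principle, to the
pairs and the layers together, proves the correctness of the reduction.

\paragraph*{Organization.} Section~\ref{sec:prelim} fixes the conventions, and
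Section~\ref{sec:kernel} contains the entire proof. Section~\ref{sec:concl}
mentions two extensions and a question.

\section{Preliminaries}\label{sec:prelim}

Running times refer to the real RAM, as in~\cite{FGISZ23}.

\paragraph*{Disks.} Disks are open and have radius one unless another radius is
given. Different members of a family may have the same center. By the
\emph{distance} between two disks we always mean the distance between their
centers. Thus two disks \emph{overlap} exactly when their distance is less
than~$2$. A family with no overlapping pair is a \emph{packing}.

\paragraph*{Parameterized Complexity.} Theorem~\ref{thm:main} bounds the number
of disks rather than the number of bits in their coordinates. Such a reduction
is called a \emph{partial kernel} in~\cite{FGISZ23}. Background on kernelization
can be found in~\cite{CyganBook}, but none is needed below.

\section{Kernelization for \probDisp}\label{sec:kernel}

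The algorithm first marks overlapping pairs. When none is left, it spends its
remaining rounds on surrounding the marked disks with layers of width $d+2$, a
width that no single move can bridge. We need one definition and one fact from
geometry.

\begin{definition}
A \emph{solution} to $(\cS,k,d)$ gives every disk of $\cS$ a final position,
within distance $d$ of its original one, so that the final positions form a
packing and at most $k$ disks change position. The disks that change position
are \emph{moved} by the solution.
\end{definition}

\begin{observation}\label{obs:area}
If a packing of $m$ disks lies inside a disk of radius $r$, then comparing areas
gives $m\leq r^2$.
\end{observation}

We now restate and prove the theorem.

\mainkernel*

\begin{proof}
Start with all disks unmarked and run $k+1$ rounds. In each round do the
following.
\begin{itemize}
\item[(a)] If some two unmarked disks overlap, mark one such pair.
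\item[(b)] Otherwise, mark all unmarked disks (possibly none) at distance less
than $d+2$ from a disk marked in an earlier round.
\end{itemize}
Let $\cS'$ be the family of marked disks. A round takes $\Oh(n^2)$ time. Once a
round marks nothing, neither does any later round, so at most $n+1$ rounds have
to be carried out.

\medskip\noindent\textbf{Equivalence.}
A solution to $(\cS,k,d)$ restricts to a solution to $(\cS',k,d)$. Conversely,
let $\sigma$ be any solution to $(\cS',k,d)$. Since $\sigma$ moves at most $k$
disks and no disk is marked twice, one of the $k+1$ rounds marks no disk moved
by $\sigma$. Partition $\cS$ into the family $\cA$ of disks marked before this
round, the family $\cB$ of disks marked in it, and the rest, $\cC$.

As $\sigma$ cannot leave an overlapping pair in place, this round used rule~(b).
Hence $\cB\cup\cC$ is a packing, and every disk of $\cC$ is at distance at least
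$d+2$ from every disk of $\cA$. Now place the disks of $\cA$ as $\sigma$ does,
and leave all other disks where they are. This moves at most $k$ disks, each by
at most $d$, and no two disks overlap afterwards:
\begin{itemize}
\item two disks of $\cA\cup\cB$ are both where $\sigma$ puts them;
\item two disks of $\cB\cup\cC$ are unmoved members of a packing;
\item a disk of $\cA$ and a disk of $\cC$ are at distance at least $(d+2)-d=2$.
\end{itemize}
So we have a solution to $(\cS,k,d)$.

\medskip\noindent\textbf{Size.}
Let $\cU$ consist of the at most $2(k+1)$ disks marked by rule~(a). The disks of
$\cS'\setminus\cU$ were all unmarked just before rule~(b) was first used, so
they form a packing. Each of them is within distance $d+2$ of a disk from an
earlier round, and at most $k$ such steps lead back to $\cU$. Thus each of them
lies inside a disk of radius $k(d+2)+1$ concentric with a member of $\cU$. By
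Observation~\ref{obs:area},
\[
|\cS'|\;\leq\;2(k+1)\Bigl(1+\bigl(k(d+2)+1\bigr)^2\Bigr)
\;=\;\Oh\bigl((d+1)^2k^3\bigr).\qedhere
\]
\end{proof}

The following remark is not part of the proof. It explains why it helps to avoid
minimum solutions.

\begin{remark}\label{rem:induction}
The induction for Lemma~1 in the arXiv version of~\cite{FGISZ23} uses the claim
that, after one move of a minimum solution is performed, the other moves form a
minimum solution to the resulting instance. This can fail, because the new
instance allows the same disk to move again. Take the centers $(-1,0)$, $(0,0)$,
$(1,0)$, with $k=3$ and $d=\sqrt3/2$. Since $1+d<2$, both disks of each
overlapping pair have to move. Hence moving the middle disk up by $d$ and the
outer disks down by $d$ is a minimum solution. After the middle disk has moved,
two of these moves remain, yet moving the middle disk up by $d$ once more solves
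the new instance. The example does not contradict the statement of that lemma,
but it shows that the induction must also keep track of which disks may still
move.
\end{remark}

\section{Conclusion and Open Problem}\label{sec:concl}

We have obtained the partial kernel for \probDisp from one greedy loop, the
pigeonhole principle, and an area count. The equivalence proof only cancels
moves and never creates new ones. It therefore remains valid when each disk has
its own set of permitted translations of length at most $d$, provided that
staying in place is permitted. This includes the axis-parallel variant studied
in~\cite{FGISZ23}. Moreover, the plane matters only in
Observation~\ref{obs:area}. For unit balls of a fixed norm on $\mathbb{R}^q$,
comparing volumes shows that the same rounds keep at most
$2(k+1)\bigl(1+(k(d+2)+1)^q\bigr)$ balls.

Like the reduction of~\cite{FGISZ23}, ours may keep a region of radius
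$\Theta((d+1)k)$ around each of $\Theta(k)$ overlapping pairs, although the
budget allows only a constant number of disjoint cascades of length $\Omega(k)$.
Can an equivalent subfamily of $\Oh((d+1)^2k^2)$ disks be found in polynomial
time?

\end{document}
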